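\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools,enumerate,booktabs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\TT}{\mathcal T}
\newcommand{\KK}{\mathcal K}
\newcommand{\GG}{\mathcal G}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\rr}{\mathfrak r}
\newcommand{\sU}{\mathsf U}
\newcommand{\sV}{\mathsf V}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfb}{\mathsf b}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title{The failure of (TR4) and Calabi--Yau dimension one third}
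\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\TT$ be a Hom-finite triangulated category with Serre functor $S$ over an algebraically closed field. Suppose that some object $A$ satisfies $S^3A\cong\Sigma A$ and $\operatorname{rad}^5(-,A)\neq0$. We prove that $\TT$ then carries pretriangulated structures failing the octahedral axiom, and that the exponent $5$ is optimal. Conversely, such a structure forces a non-nilpotent morphism $A\to S^3\Sigma^{-1}A$. We determine the blocks of finite groups whose stable categories carry such structures. They also exist on some bounded derived categories of finite-dimensional algebras, but never on that of a smooth projective variety.
\end{abstract}

\maketitle

\section{Introduction}

The axioms of Verdier \cite{Ver96} for a triangulated category differ from those of Puppe \cite{Pup67} by the octahedral axiom (TR4). A class of triangles subject only to (TR1)--(TR3) is called a \emph{pretriangulated structure}.

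Chen, Ivanov, Liu, Lu, Sosnilo and Zhang \cite{CILLSZ} showed that (TR4) is not redundant, as conjectured in \cite[Conjecture~9.9]{Bel00}. Their main theorem says that a Hom-finite triangulated category with split idempotents has a pretriangulated structure failing (TR4) whenever its stable category of coherent functors contains a \emph{gemstone}. This is a rigid $2$-periodic object with an almost-vanishing endomorphism, subject to further conditions. He and Le \cite{HL26} constructed such structures over preprojective algebras of type $A_{3a-1}$, $a\geq2$, and of most Dynkin types in characteristic two. They, and D\'iaz Cabrera and Muro \cite{DM26}, also gave criteria for a given Heller parameter to satisfy (TR4).

We ask which triangulated categories carry such a structure, and we seek an answer in terms of the category itself. Throughout, $k$ is an algebraically closed field, and $\TT$ is a skeletally small Hom-finite $k$-linear triangulated category with split idempotents and a Serre functor $S$. Its radical is denoted by $\rr$. We put
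\[
\tau=\Sigma^{-1}S,\qquad \Psi=\tau^3\Sigma^2\cong S^3\Sigma^{-1}.
\]
Our main result replaces the gemstone by a single isomorphism in $\TT$.

\begin{theorem}\label{thm:A}
Assume that $\TT$ has an object $A$ with $S^3A\cong\Sigma A$ and $\rr^5(-,A)\neq0$. Then $(\TT,\Sigma)$ has infinitely many pretriangulated structures failing {\rm (TR4)}. The statement becomes false if $\rr^5$ is replaced by $\rr^4$.
\end{theorem}

No enhancement of $\TT$ is assumed, and the characteristic is arbitrary. If $\TT$ is connected and $A\neq0$, the condition on the radical only excludes the locally finite categories of tree class $A_1,\dots,A_5$ or $D_4$. We call these \emph{small}. The projective cover of a gemstone satisfies $S^3A\cong\Sigma A$, and is moreover $2$-periodic; see Remark~\ref{rem:gem}.

There is a converse. Call $\psi\colon A\to\Psi A$ \emph{nilpotent} if $\Psi^n(\psi)\circ\cdots\circ\Psi(\psi)\circ\psi=0$ for some $n$.

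\begin{theorem}\label{thm:B}
If every morphism $A\to\Psi A$ in $\TT$ is nilpotent, then every pretriangulated structure on $(\TT,\Sigma)$ satisfies {\rm (TR4)}.
\end{theorem}

\begin{corollary}\label{cor:iff}
Let $\TT$ be connected and not small. Assume that each indecomposable $E$ is $\Psi$-periodic or satisfies $\TT(E,\Psi^nE)=0$ for $n\gg0$. Then $(\TT,\Sigma)$ has a pretriangulated structure failing {\rm (TR4)} if and only if $S^3A\cong\Sigma A$ for some $A\neq0$.
\end{corollary}

\begin{corollary}\label{cor:ex}
Consider the following categories with their usual suspensions.
\begin{enumerate}[\rm(1)]
\item The stable category of a block of a finite group has a pretriangulated structure failing {\rm (TR4)} if and only if the defect group is not cyclic of order at most $5$.
\item The singularity category of a complete isolated hypersurface singularity of infinite Cohen--Macaulay type has such a structure.
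\item So has $D^b(\operatorname{mod}\Lambda)$ for some algebra $\Lambda$ of finite global dimension.
\item If $V$ is a smooth projective variety, $D^b(\operatorname{coh}V)$ has none.
\end{enumerate}
\end{corollary}

The category in (3) has no nonzero periodic object, so it admits no gemstone. On the other hand, \cite{CILLSZ} allows any field, assumes no Serre functor and covers an example of type $A_5$; we do not recover these cases. We do not know whether a non-nilpotent morphism can replace the isomorphism in Theorem~\ref{thm:A}.

From \cite{CILLSZ} we take the idea of perturbing the Heller parameter \cite{Hel68} by an almost-vanishing endomorphism. The use of Serre traces to detect the resulting obstruction is due to \cite{HL26}. The main new step is to construct an object carrying such an endomorphism out of the Auslander--Reiten theory of $\TT$. It comes from the cone of a closed zigzag of exact triangles, in the spirit of band modules.

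Section~\ref{sec:heller} recalls Heller parameters, and Section~\ref{sec:ladder} studies radical layers. We build the zigzag in Section~\ref{sec:zigzag} and analyse its cone in Section~\ref{sec:rigid}. The theorems are proved in Section~\ref{sec:main}, and the examples, including the one showing optimality, are in Section~\ref{sec:ex}.

\section{Heller parameters and cones}\label{sec:heller}

In this section, we express (TR4) in terms of complexes and fix our conventions on Serre duality. As usual, we treat $\Sigma$ and $\tau$ as automorphisms.

Let $\KK$ be the homotopy category of complexes $P$ in $\TT$ such that $\TT(E,P)$ is acyclic for all $E$. It is equivalent to the stable category of coherent functors on $\TT$, and it is Hom-finite and Krull--Schmidt. A chain map which vanishes in one degree is zero in $\KK$. Each object is isomorphic to a \emph{minimal} complex, one with differential in $\rr$. Homotopic maps between minimal complexes agree modulo $\rr$.

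Define $\Theta P$ by $(\Theta P)^n=\Sigma P^{n-3}$, with differential $\Sigma d^{n-3}$. We identify triangles with complexes satisfying $\Theta P=P$, and their morphisms with chain maps satisfying $\Theta f=f$. Exact triangles are stable under $[2]$, and every object of $\KK$ is isomorphic to one. There is a natural isomorphism $\vartheta\colon\Theta\to\Id$ on $\KK$ which is the identity on exact triangles. A natural endomorphism of $\Id_\KK$ is \emph{central} if it commutes with $[1]$. By \cite[Theorem~16.4, Corollary~16.5]{Hel68}, the assignment
\[
u\longmapsto\Delta_u=\{P\in\KK\mid \Theta P=P,\ \vartheta_P=u_P\}
\]
is a bijection from the central units to the pretriangulated structures on $(\TT,\Sigma)$.

A chain map $f\colon P\to Q$ has a standard triangle $P\to Q\xrightarrow{z}\Cone f\xrightarrow{w}P[1]$. A \emph{cone map over $(x,y)$} is a morphism $\Cone f\to\Cone f'$ represented by a lower triangular matrix whose diagonal entries represent $x[1]$ and $y$. Such maps exist when $yf=f'x$ in $\KK$. They then form a coset of the group of \emph{lightning flashes} $z'\varphi w$, where $\varphi\in\KK(P[1],Q')$. Cone maps are closed under composition, and a cone map over isomorphisms has an inverse which is a cone map.

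We say that a natural transformation $\sigma$ from $\Id$ or $\Theta$ to $\Id$ \emph{respects cones} if $\sigma_{\Cone f}$ is a cone map over $(\sigma_P,\sigma_Q)$ for each $f$. This condition depends only on the isomorphism class of the arrow $f$ in $\KK$. It is stable under linear combinations, composition and inversion.

The next result is a form of \cite[Theorem~B]{HL26} and \cite[Theorem~4.11]{DM26}, which extend \cite[Proposition~4.2]{CILLSZ}. We include a proof.

\begin{proposition}\label{prop:crit}
The structure $\Delta_u$ satisfies {\rm (TR4)} if and only if $u$ respects cones.
\end{proposition}

\begin{proof}
By \cite[Theorem~1.8]{Nee91} and \cite[Proposition~1.4.6]{Nee01}, (TR4) says that each morphism $f$ in $\Delta_u$ can be changed, keeping $f^0$ and $f^1$, into one whose cone lies in $\Delta_u$. Put $\sigma=u^{-1}\vartheta$. Every arrow of $\KK$ is isomorphic to a morphism in $\Delta_u$, so (TR4) implies that $\sigma$ respects cones.

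Conversely, suppose that $\sigma_{\Cone f}=\left(\begin{smallmatrix}1&0\\ s&1\end{smallmatrix}\right)$. Solve $\Theta t-t=s$ recursively for maps $t^n\colon P^{n+1}\to Q^n$, starting from $t^{-1}=t^0=t^1=0$. The matrix $\left(\begin{smallmatrix}1&0\\ t&1\end{smallmatrix}\right)$ is a chain isomorphism from $\Cone f$ to $\Cone f'$, where $f'$ agrees with $f$ in degrees $0$ and $1$. It transforms $\sigma$ into the identity matrix. Hence $\Theta f'=f'$ and $\Cone f'\in\Delta_u$.

Thus (TR4) holds if and only if $u^{-1}\vartheta$ respects cones. The case $u=1$ shows that $\vartheta$ does, and the result follows.
\end{proof}

For each linear autoequivalence $g$ of $\TT$, there is a unique isomorphism $gS\cong Sg$ for which $g$ preserves the trace maps $\TT(E,SE)\to k$. If $g$ is a triangle functor, this gives an isomorphism $g\tau\cong\tau g$, which we use without mention. The functor $S$ is a triangle functor, and its structure isomorphism $S\Sigma\cong\Sigma S$ is minus the one given by duality; see \cite[Theorem~A.4.4]{Boc08} and \cite[Subsection~2.6]{Kel08}. Since $(\Sigma,-1)$ is a triangle functor, the structure isomorphism of $\tau$ is the one given by duality. Consequently,
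\begin{equation}\label{eq:signs}
\parbox{0.8\textwidth}{the isomorphism $g\tau\cong\tau g$ is the identity for $g=\tau$, and comes from the triangle structure of $\tau$ for $g=\Sigma^2$.}
\end{equation}
Let $\GG$ be the abelian group of isomorphism classes of triangle autoequivalences generated by $\Sigma$ and $\tau$. It acts degreewise on complexes and commutes with $\vartheta$.

By the Auslander--Reiten formula, $S[-1]$ is a Serre functor of $\KK$; see \cite[Lemma~5.3]{GKO13}. Using $\vartheta$, we identify it with
\[
\Phi=\tau[2],\qquad\text{so that}\quad \Phi^3\cong\Psi .
\]
The trace maps $\tr\colon\KK(X,\Phi X)\to k$ are built from $\vartheta$ and the trace maps of $\TT$, so $\GG$ preserves them. They satisfy $\tr(yx)=\tr(\Phi(x)y)$. For an indecomposable $X$ of $\TT$ or $\KK$, let $\omega_X$ be the Serre dual of the residue map $\End(X)\to k$. It annihilates the radical on both sides.

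\section{Radical layers and ladders}\label{sec:ladder}

In this section, we attach two families of exact triangles to an indecomposable object $I$ of $\TT$, and study their symmetries.

Put $\gr_n=\rr^n/\rr^{n+1}$. Each indecomposable $E$ has an almost-split triangle \cite{RV02}
\[
\tau E\xrightarrow{\ \lambda\ }\theta E\xrightarrow{\ \rho\ }E\xrightarrow{\ \omega_E\ }\Sigma\tau E,
\]
and we extend the notation additively. The \emph{mesh element} $\rho\otimes\lambda$ is a nondegenerate tensor in $\gr_1(Z,E)\otimes\gr_1(\tau E,Z)$ for each indecomposable $Z$. The group $\GG$ preserves mesh elements.

Form the quiver with vertices $(Z,n)$, $n\in\mathbb Z$, with $\dim\gr_1(Z,Z')$ arrows $(Z,n)\to(Z',n+1)$, and with translation $(Z,n)\mapsto(\tau Z,n-2)$. The component of $(I,0)$ is $\mathbb Z\QQ$, where $\QQ$ is its locally finite full subquiver with $n\in\{0,1\}$. It covers the Auslander--Reiten component $\mathcal C$ of $I$. Let $h$ be the Coxeter number of $\QQ$ if $\QQ$ is Dynkin, and $h=\infty$ otherwise. In the latter case, $h$ in an exponent stands for an arbitrarily large integer.

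The following is a version of results of Riedtmann \cite{Rie80} and Igusa--Todorov \cite{IT84}.

\begin{lemma}\label{lem:layers}
For $E\in\mathcal C$, we have $\rr^n(-,E)\neq0$ if and only if $n\leq h-2$. The space $\gr_n(-,E)$ is computed by paths of length $n$ in the mesh category of $\mathbb Z\QQ$. For $1\leq n\leq h-1$, the sequence
\begin{equation}\label{eq:layers}
0\to\gr_{n-2}(-,\tau E)\xrightarrow{\lambda}\gr_{n-1}(-,\theta E)\xrightarrow{\rho}\gr_n(-,E)\to0
\end{equation}
is exact. The dual statements hold as well.
\end{lemma}

\begin{proof}
If $\QQ$ is finite, the mesh category is the component of $D^b(k\QQ)$ containing the projectives \cite[Section~I.5]{Hap88}. There the kernel of $\lambda$ is the simple functor at $\Sigma^{-1}E$. This object lies in the component only in the Dynkin case, at distance $h-2$ from $\tau E$. This gives the assertions for the mesh category. If $\QQ$ is infinite, each degree is computed in a finite subquiver which is non-Dynkin or has arbitrarily large Coxeter number.

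Choose bases of $\gr_1$ along $\QQ$ and propagate them by the mesh elements. This gives surjections from the mesh category to the spaces $\gr_n(-,E)$. Suppose that they are bijective in degrees less than $n$, where $n\leq h-1$. Then $\lambda\psi\in\rr^{n-1}$ forces $\psi\in\rr^{n-2}$. Since $\rr^n(-,E)=\rho\,\rr^{n-1}$ and the kernel of $\rho$ is the image of $\lambda$, the space $\gr_n(-,E)$ is the cokernel of $\lambda$ in \eqref{eq:layers}. So we have bijectivity in degree $n$. Finally, $\gr_{h-1}=0$ implies $\rr^{h-1}=0$ by Nakayama's lemma.
\end{proof}

Applying the dual of \eqref{eq:layers} repeatedly, we obtain, for $\psi$ with source in $\operatorname{add}\GG\mathcal C$,
\begin{equation}\label{eq:depth}
\psi\,\rr^l\subseteq\rr^{n+l}\ \text{ and }\ n+l\leq h-1\quad\Longrightarrow\quad\psi\in\rr^n .
\end{equation}
The next construction is a ladder in the sense of \cite{IT84,Iya05}.

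\begin{lemma}\label{lem:ladder}
For $1\leq j\leq h-2$, there are exact triangles
\[
\sV_j\colon R'_j\xrightarrow{\kappa_j}R_j\xrightarrow{p_j}I\xrightarrow{\partial}\Sigma R'_j,\qquad
\sU_j\colon I\xrightarrow{i_j}L_j\xrightarrow{q_j}L'_j\xrightarrow{\partial}\Sigma I
\]
with the following properties and their duals for $\sU_j$.
\begin{enumerate}[\rm(1)]
\item $p_j$ generates $\rr^j(-,I)$, and $\partial\in\rr^{h-1-j}$.
\item $\kappa_j$ is a component of a minimal left almost-split map. In particular $\kappa_j\in\rr$, and $\psi\kappa_j\in\rr^2$ implies $\psi\in\rr$.
\item $\kappa_j\colon\gr_n(-,R'_j)\to\gr_{n+1}(-,R_j)$ is injective for $n\leq h-2-j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sV_1$ be the almost-split triangle. Given $\sV_j$, write $\kappa_j=\rho s$ with $s\colon R'_j\to\theta R_j$. By (3), $s$ is a section. So the almost-split triangle of $R_j$ has the form
\[
\tau R_j\xrightarrow{(\lambda_1,\,\kappa_{j+1})}R'_j\oplus R_{j+1}\xrightarrow{(\kappa_j,\,\rho_1)}R_j\longrightarrow\Sigma\tau R_j .
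\]
This is a homotopy cartesian square. By \cite[Lemma~1.4.4]{Nee01}, $\kappa_{j+1}$ and $p_{j+1}=p_j\rho_1$ fit into an exact triangle. The map $p_{j+1}$ generates $p_j\rr=\rr^{j+1}(-,I)$, and \eqref{eq:depth} gives the claim on $\partial$. If $\kappa_{j+1}\psi=0$ in $\gr_{n+1}$, then $\kappa_j\lambda_1\psi=0$ in $\gr_{n+2}$. By induction $\lambda_1\psi=0$, and then $\psi=0$ by \eqref{eq:layers}.
\end{proof}

We view $\sU_j$ and $\sV_j$ as complexes with $I$ in degree $0$. They are minimal, and indecomposable in $\KK$ because $I$ is. Let $\GG_I$ be the stabilizer of $I$. For $g\in\GG_I$, an isomorphism $gI\to I$ extends to isomorphisms of triangles $g\sU_j\to\sU_j$ and $g\sV_j\to\sV_j$. These \emph{induced isomorphisms} are unique in $\KK$. Modulo $\rr$ they depend only on the class of $gI\to I$ in the line $\gr_0(gI,I)$. Hence $\GG_I$ acts linearly on spaces such as $\gr_0(R'_j,\tau^{j+1}L'_j)$.

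Until the end of Section~\ref{sec:rigid}, we assume that $I$ is $\Psi$-periodic and $h\geq7$. Then all objects of $\mathcal C$ are $\Psi$-periodic, because $\mathcal C$ is locally finite. If $h\leq8$, then $\QQ$ has type $A_6$, $A_7$ or $D_5$, and we take $I$ at the end of a longest arm. Put
\[
(m,j,\ell)=(3,4,1)\ \text{ if }h\geq8,\qquad (m,j,\ell)=(6,3,8)\ \text{ if }h=7 .
\]
Put $Y=\theta I$, and write $\lambda\colon\tau I\to Y$ as $\rho_Ys$ with $s\colon\tau I\to\theta Y$ a section. Any $\alpha\in\rr(\tau Y,\tau I)$ can be written as $r\lambda_Y$. The residue $\langle\alpha\rangle\in k$ of $rs$ defines a nonzero linear form on $\gr_1(\tau Y,\tau I)$, which is determined by the mesh elements.

\begin{lemma}\label{lem:data}
\begin{enumerate}[\rm(1)]
\item There is an isomorphism $\beta\in\gr_0(R'_j,\tau^{j+1}L'_j)$, fixed by a positive power of $\Psi$, such that $g\beta\in k\beta$ implies $g\beta=\beta$ for $g\in\GG_I$. If $h\leq8$, we may take $\beta$ fixed by $\GG_I$.
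\item Let $n_0\geq1$ be minimal such that $\Psi^{n_0}$ fixes $I$ and $\beta$. There is a minimal right almost-split map $\alpha\colon\tau Y\to\tau I$ with $\langle\alpha\rangle=1$ whose class in $\gr_1$ is fixed by $\Psi^N$. Here $N=n_0$ in characteristic $0$, and $N/n_0$ is a power of $p$ in characteristic $p$.
\item If $h<\infty$, there is a $\GG_I$-invariant isomorphism $\zeta\in\gr_0(\tau^h\Sigma^2I,I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in the semisimple category $\TT/\rr$. The mesh elements give
\[
\gr_1(\tau Z,\tau E)\cong\gr_1(\tau E,Z)^*\cong\gr_1(Z,E),
\]
so $\theta$ commutes with $\tau$. Let $\theta_nE$ represent $\gr_n(-,E)$. By \eqref{eq:layers}, we have $\theta_n=\theta_{n-1}\theta-\theta_{n-2}\tau$ on the Grothendieck group. Now $R_i=\theta_iI$, and $R'_i$ is the kernel of the epimorphism $\theta R_i\to\theta_{i+1}I$. Thus $[R'_i]=\tau\theta_{i-1}[I]$. Since $\gr_1(E,-)$ is represented by $\theta\tau^{-1}E$, the dual computation gives $[L_i]=\tau^{-i}\theta_i[I]$ and $[L'_i]=\tau^{-i}\theta_{i-1}[I]$. Hence
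\begin{equation}\label{eq:K0}
[R_i]=[\tau^iL_i],\qquad [R'_i]=[\tau^{i+1}L'_i].
\end{equation}
Only $\gr_1$, $\tau$ and the mesh elements were used. So \eqref{eq:K0} holds in the Grothendieck group of equivariant objects, for any group preserving these data and acting on $I$. The same applies to a group acting on the mesh category of $\mathbb Z\QQ$.

First take a free group on generators of $\GG_I$, with a chosen isomorphism $gI\to I$ for each generator. For $i=h-2$ we have $R_i=S^{-1}I$ and $L_i=SI$, with $p_i$ and $i_i$ given by $\omega$. This proves (3). If $h\leq8$, then $R'_j$ is multiplicity-free, so its equivariant structure is determined by its composition factors. This proves (1) in that case. In general, \eqref{eq:K0} shows that $W=\gr_0(R'_j,\tau^{j+1}L'_j)$ has a trivial composition factor. Since $\GG_I$ is abelian, it fixes a nonzero vector $\beta_0\in W$.

Next, some power $\Psi^r$ fixes all objects in a large finite part of $\QQ$. It acts on the corresponding part of the mesh category through the reductive group $G=\prod GL(V_e)$. Here $V_e$ runs through the arrow spaces of this part of $\QQ$, and $GL(V_e)$ acts on the arrow spaces following $V_e$ alternately by the dual and the standard representation. In characteristic $0$ the group $G$ is linearly reductive. In characteristic $p$, a further power of $\Psi^r$ lies in a torus of $G$. In either case \eqref{eq:K0} yields an isomorphism $\beta_1\in W$ fixed by a power of $\Psi$. For general $t\in k$, the map $\beta=\beta_1+t\beta_0$ is invertible and has a nonzero component in the generalized eigenspace of the trivial character of $\GG_I$. This proves (1).

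For (2), we first find $\alpha_0\in\gr_1(\tau Y,\tau I)$ fixed by $\Psi^N$ with $\langle\alpha_0\rangle\neq0$. In characteristic $p$, choose $N$ so that $\Psi^N$ acts semisimply on this space. In characteristic $0$, take a $G$-invariant element on which the form is nonzero, and average over its finite $\Psi^{n_0}$-orbit. A general combination of $\alpha_0$ and $\tau\rho$ is minimal right almost-split and can be rescaled as required.
\end{proof}

We also write $\beta$ for a lift of $\beta$ to $\TT$. We complete $\alpha$ to an almost-split triangle $\tau^2I\xrightarrow{\lambda'}\tau Y\xrightarrow{\alpha}\tau I\xrightarrow{\omega}\Sigma\tau^2I$.

\section{A zigzag of triangles}\label{sec:zigzag}

In this section, we construct a $\Phi$-invariant object $M$ of $\KK$ and compute its minimal model. Put $\Xi=\tau^2[2]$. Subscripts on chain maps denote degrees, and we suppress evident translations by $\tau$ and $\Sigma$.

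\begin{lemma}\label{lem:maps}
For suitable models of $\sU_2$ and $\sV_2$, there are morphisms of triangles
\begin{gather*}
a\colon\Xi\sU_2\to\sV_2,\qquad b\colon\sU_2\to\sV_2,\qquad e\colon\sU_2\to\sU_j,\qquad e'\colon\sV_j\to\sV_2,\\
c\colon\sV_j\to\tau^{j+1}\sU_j[4]
\end{gather*}
with the following properties.
\begin{enumerate}[\rm(1)]
\item $a_{-1}=1$, $a_0=\rho$ and $a_{-2}\equiv\lambda'$ modulo $\rr^4$. Moreover, $i_2=\kappa_2\lambda'$, $p_2=\rho q_2$ and $q_2\kappa_2=-\lambda\alpha$.
\item $b_0=e_0=e'_0=1$, $\ b_{\pm1}\in\rr^2$, and $e_1,e_2,e'_{-1},e'_{-2}\in\rr^{j-2}$.
\item $c_{-2}=\beta$ and $c_{-1},c_0\in\rr^2$. If $\psi\in\rr^2$ joins two objects of the orbit $\GG I$, then $c_0\psi$ and $\psi c_{-1}$ lie in $\rr^{j+1}$ when defined.
\item In $\KK$, the five maps commute with the isomorphisms induced by $\Psi^NI\cong I$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The map $a$.} As $\langle\alpha\rangle=1$, we may arrange that $rs=1$, by changing $\alpha$ modulo $\rr^2$ before choosing $\lambda'$. Then $\theta Y=\tau I\oplus Y'$, and the almost-split triangle of $Y$ has maps $(\alpha,\kappa_2)$ and $(\lambda,q_2)$. The proof of Lemma~\ref{lem:ladder} and its dual give
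\[
\sV_2\colon\tau Y\xrightarrow{\kappa_2}Y'\xrightarrow{\rho q_2}I,\qquad
\tau^2\sU_2\colon\tau^2I\xrightarrow{\kappa_2\lambda'}Y'\xrightarrow{q_2}Y .
\]
Complete $(1_{Y'},\rho)$ to a morphism of triangles. Its first component differs from $\lambda'$ by a map through $\Sigma^{-1}\partial\in\rr^4$. The class of $a$ in $\KK$ depends only on $a_0$ modulo $p_2\TT=\rr^2$. Since $\Psi^N$ fixes $\alpha$, it preserves the decomposition of $\theta Y$ modulo $\rr$. So the isomorphisms induced on the two triangles above agree modulo $\rr$ with those induced on the almost-split triangles through $Y$ and $\tau Y$. This gives (4) for $a$.

\emph{The maps $b$, $e$, $e'$.} The map $\partial\colon I\to\Sigma R'_2$ lies in $\rr^4$, so it equals $b_1i_2$ with $b_1\in\rr^2$. Complete by (TR3). Then $b_2q_2\in\rr^3$, so $b_2\in\rr^2$ by Lemma~\ref{lem:ladder}(3), and $b_{-1}=\Sigma^{-1}b_2$. The same argument applies to $i_j=e_1i_2$, and dually to $e'$. These three maps are determined in $\KK$ by their components in degree $0$, which gives (4).

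\emph{The map $c$.} Put $J=\tau^jI$. The connecting map of $\tau^{j+1}\sU_j$ is $\partial\colon\tau^{j+1}L'_j\to SJ$. By Serre duality, maps $Z\to SJ$ are linear forms on $\TT(J,Z)$. Such a map factors through $\partial$ if and only if the form kills $\rr^j(J,Z)$. We need $c_{-1}$ with $c_{-1}\kappa_j=\partial\beta$; then (TR3) supplies $c_0$.

Let $h\geq9$. By Lemma~\ref{lem:ladder}(3), $\kappa_4$ embeds $\TT(J,R'_4)/\rr^4$ in $\TT(J,R_4)/\rr^5$. Extending the form $\partial\beta$, we obtain $c_{-1}$ with $c_{-1}\rr^5=0$. So $c_{-1}\in\rr^3$ by \eqref{eq:depth}. Then $c_0p_4=i_4c_{-1}\in\rr^7$, and $c_0\in\rr^3$ by \eqref{eq:depth} again. This proves (3).

Let $h\leq8$. The obstruction to finding $c_{-1}$ is
\[
o(\beta)=\partial\circ\beta\circ\Sigma^{-1}\partial\in\rr^6(\Sigma^{-1}I,SJ).
\]
For $h=7$ this space is zero. For $h=8$, composition with $\omega$ identifies it with $\gr_0(\Sigma^{-1}I,\tau^4I)$. In type $A_7$, the vertices $(S^{-1}I,-6)$ and $(\tau^3I,-6)$ lie on opposite borders of $\mathbb Z\QQ$. So $S^{-1}I\not\cong\tau^3I$, and the space is again zero.

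In type $D_5$, the element $g=\Sigma\tau^4\in\GG_I$ exchanges the two short arms. The line $\gr_6(I,\tau^{-3}I)$ is spanned by the path through either short arm, and the two paths are opposite by the mesh relation. So $g$ acts by $-1$ on this line. Through $\omega$, this line is $\gr_0(\tau^4I,\Sigma^{-1}I)$, so $g$ also acts by $-1$ on its dual, which contains $o(\beta)$. Now $R'_4$ has two summands, exchanged by $g$. Hence $\beta=\beta'+g\beta'$ and $o(\beta)=o(\beta')-o(\beta')=0$.

In these three types, $R_j$ and $L_j$ are at distance at least two from $\GG I$, so $c_{-1},c_0\in\rr^2$. This proves (3) for $h=7$. For $h=8$, note also that $\gr_2$ vanishes between objects of $\GG I$.

It remains to prove (4) for $c$. Let $\psi\in\rr(R'_j,\tau^{j+1}L'_j)$. The form $\partial\psi$ kills $\rr^{j-1}$. Since $h\geq2j$, Lemma~\ref{lem:ladder}(3) extends it along $\kappa_j$ to a form killing $\rr^j$. Thus $\partial\psi=\partial\psi'\kappa_j$ for some $\psi'$, and $\psi\in\TT\kappa_j+q_j\TT$. So the class of $c$ in $\KK$ depends only on $c_{-2}$ modulo $\rr$.
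\end{proof}

Put $\Phi'=\tau^\ell[2m-4]$. Translates of these maps form a zigzag with $m$ arrows $a$:
\begin{equation}\label{eq:zigzag}
\sV_2\xleftarrow{a}\Xi\sU_2\xrightarrow{b}\Xi\sV_2\xleftarrow{a}\cdots\xleftarrow{a}\Xi^m\sU_2\xrightarrow{e}\Xi^m\sU_j\xleftarrow{c}\Phi'\sV_j\xrightarrow{e'}\Phi'\sV_2 .
\end{equation}
If $h\geq8$, then $\Phi'=\Phi$. If $h=7$, we identify $\Phi'\sV_2=\Phi\tau^7\Sigma^2\sV_2$ with $\Phi\sV_2$ by the isomorphism induced by $\zeta$. This identification also satisfies Lemma~\ref{lem:maps}(4), as $\gr_1(I,I)=0$.

Let $P$ be the sum of the sources in \eqref{eq:zigzag}, and $Q$ the sum of all sinks but the last. The last arrow gives $F_1\colon P\to\Phi Q$, and the others give $F_0\colon P\to Q$. As $P$ and $Q$ are triangles, $\Phi^{3N}$ acts on them as $\Psi^N$. So we have induced isomorphisms $\epsilon\colon\Phi^{3N}P\to P$ and $\epsilon\colon\Phi^{3N}Q\to Q$. By \eqref{eq:signs} and Lemma~\ref{lem:maps}(4), they commute with $F_0$ and $F_1$ in $\KK$. Define
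\[
F\colon\ \mathbf P=\bigoplus_{s=0}^{3N-1}\Phi^sP\longrightarrow\mathbf Q=\bigoplus_{s=0}^{3N-1}\Phi^sQ,\qquad M=\Cone F .
\]
The components of $F$ are $\Phi^sF_0$ and $\Phi^sF_1$, where $\Phi^{3N-1}F_1$ is followed by $\epsilon$. Let $\phi_{\mathbf P}\colon\mathbf P\to\Phi\mathbf P$ be $\epsilon^{-1}$ on $P$ and the identity on the other summands, and define $\phi_{\mathbf Q}$ likewise. Then $\phi_{\mathbf Q}F=\Phi(F)\phi_{\mathbf P}$ in $\KK$. We therefore obtain an isomorphism
\begin{equation}\label{eq:phi}
\phi\colon M\to\Phi M\quad\text{with}\quad\phi z=\Phi(z)\phi_{\mathbf Q},
\end{equation}
where $z\colon\mathbf Q\to M$ is the canonical map.

Each arrow of \eqref{eq:zigzag} is invertible on one of the three terms of its triangles. Cancelling these pairs in the cone leaves one term of each triangle. The survivors form two sequences
\[
\mathsf A=(A_0\to A_1\to\cdots\to A_{2m-1}),\qquad\mathsf B=(B_0\to B_1).
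\]
Here $A_i=\tau^{2m-1-i}Y$ sits in degree $i-2m$. It is the middle term of a translate of one of the almost-split triangles $(\lambda,\rho)$ and $(\lambda',\alpha)$. The map $A_i\to A_{i+1}$ is, up to sign, the right almost-split map of one triangle followed by the left almost-split map of the next. The terms $B_0=\tau^{2m}L_j$ and $B_1=\tau^\ell R_j$ sit in degrees $1-2m$ and $2-2m$, and are joined by $\pm\kappa_j\beta^{-1}q_j$.

We call the sequences $\Phi^s\Theta^t\mathsf A$ and $\Phi^s\Theta^t\mathsf B$, for $0\leq s<3N$ and $t\in\mathbb Z$, the \emph{blocks}. The arrow $e'$ leads from each block $\mathsf B$ to a next block of type $\mathsf A$, whose terms we denote by $A_i^+$.

\begin{lemma}\label{lem:shape}
The complex $M$ has a minimal model which, as a graded object, is the sum of the blocks. It has the following properties.
\begin{enumerate}[\rm(1)]
\item The differential lies in $\rr^2$. Modulo $\rr^3$ it is the sum of the differentials of the blocks, except that for $h=7$ there are also entries between blocks of different types.
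\item Modulo $\rr^j$, the only entries leaving $A_0$ go to $A_1$ and $B_0$. The latter is $\pm e_1\kappa_2$. The only other entry arriving at $B_0$ has the form $\pm c_0\rho$.
\item Modulo $\rr^j$, the only entries arriving at $A^+_{2m-1}$ come from $A^+_{2m-2}$ and $B_1$. The latter is $\pm q_2e'_{-1}$. The only other entry leaving $B_1$ has the form $\pm a_{-2}c_{-1}$.
\item Modulo $\rr$, the map $z$ is the inclusion on each term $A_{2m-2}$ of $\mathbf Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Gaussian elimination to all the cancelled pairs. No entry of the cone joins two survivors, and no entry goes from the source of one pair to the target of another. So each entry of the new differential is, up to sign, a composite of three maps: one from a survivor to the target of a pair, the inverse of the pair, and one from its source to a survivor. The possibilities are as follows.
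\[
\begin{array}{c@{\qquad}l@{\qquad}l}
\toprule
\text{pair}&\text{maps to its target}&\text{maps from its source}\\
\midrule
a&\kappa_2;\ \ b_{-1}\text{ or }e'_{-1}&q_2;\ \ b_1\text{ or }e_1\\
b&a_0&a_{-2}\\
e&c_{-1}&a_{-2}\\
e'&a_0&c_0\\
c&q_j;\ \ e_2&\kappa_j;\ \ e'_{-2}\\
\bottomrule
\end{array}
\]
In the first row, $e'_{-1}$ occurs only for the first arrow $a$, and $e_1$ only for the last. All assertions follow from the table and Lemma~\ref{lem:maps}, with one exception. For $h=7$, the entry $e'_{-2}\beta^{-1}e_2\colon A_1\to A^+_{10}$ need not lie in $\rr^3$.

In that case $\gr_2(A_1,A^+_{10})$ is a line, as is $\gr_2(A_0,A_9^+)$. Conjugate the differential by $1+\nu$, where $\nu$ has components $A_1\to A^+_9$ and $A_0\to A^+_8$. The first can be chosen to remove the unwanted entry modulo $\rr^3$. The second can be chosen to remove the entry $A_0\to A^+_9$ that this creates. Nothing else changes modulo $\rr^3$.
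\end{proof}

From now on $M$ denotes this model.

\section{Morphisms between translates of the cone}\label{sec:rigid}

In this section, we show that $M$ has a distinguished indecomposable summand on which $\phi$ is compatible with all symmetries.

We consider the complexes $gM[2r]$, with $g\in\GG$ and $r\in\mathbb Z$. Their blocks are the translates of those of $M$. A block $\sfa$ of type $\mathsf A$ has \emph{degree} $d$ if its last term sits in degree $d-1$. We use only the case of even $d$. Then $\sfa$ and its block of type $\mathsf B$ are an even shift of $g_\sfa(\mathsf A,\mathsf B)$ for an evident $g_\sfa\in\GG$. Put $I_\sfa=g_\sfa I$. The arrow $e'$ identifies $I_{\sfa^+}$ with $\tau^\ell I_\sfa$, where $\sfa^+$ is the next block. By \eqref{eq:signs}, these descriptions agree with our isomorphisms $g\tau\cong\tau g$.

\begin{lemma}\label{lem:H}
Let $\gamma$ be a morphism between two such complexes. Modulo $\rr$, its component between blocks $\sfa$ and $\sfb$ of the same even degree is induced, through the almost-split triangles, by a unique $\gamma_{\sfb\sfa}\in\gr_0(I_\sfa,I_\sfb)$. The matrices $(\gamma_{\sfb\sfa})$ make
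\[
H_d=\bigoplus_{\deg\sfa=d}I_\sfa\qquad(d\text{ even})
\]
a linear functor with values in $\TT/\rr$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:shape}(1), the reduction $\bar\gamma$ modulo $\rr$ commutes in $\gr_2$ with the differentials of the blocks. For $h=7$ we use that terms of the two types have no common summand. By Lemmas~\ref{lem:layers} and~\ref{lem:ladder}, each of these differentials can be cancelled from a product with an element of $\gr_0$, on either side. So a nonzero component of $\bar\gamma$ between two blocks is nonzero on the first term of its source and into the last term of its target. Hence the target begins no later and ends no later than the source. Thus $\bar\gamma$ is triangular, and its components between blocks occupying the same degrees are functorial.

Consider such a component $(\bar\gamma_i)\colon\sfa\to\sfb$. Write all almost-split maps as $\lambda$ and $\rho$. From $\bar\gamma_1\lambda\rho=\lambda\rho\bar\gamma_0$ we get $\rho\bar\gamma_1\lambda\rho=0$, and so $\rho\bar\gamma_1\lambda=0$ in $\gr_2$. By \eqref{eq:layers}, $\bar\gamma_1\lambda=\lambda\xi$ for an element $\xi$ of $\gr_0(\tau^{2m-1}I_\sfa,\tau^{2m-1}I_\sfb)$. By cancellation, $\xi$ determines all the $\bar\gamma_i$. This space is zero unless $I_\sfa\cong I_\sfb$. In that case it is a line, and the induced isomorphisms of almost-split triangles provide a nonzero solution.
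\end{proof}

\begin{lemma}\label{lem:key}
We have $\gamma_{\sfb^+\sfa^+}=\tau^\ell\gamma_{\sfb\sfa}$. Moreover, $\gamma_{\sfb\sfa}=0$ unless $g_\sfb^{-1}g_\sfa$ fixes $I$ and $\beta$.
\end{lemma}

\begin{proof}
Take the entry of the equation $\gamma d=d\gamma$ from the term $A_0$ of $\sfa$ to the term $B_0$ attached to $\sfb$. Precompose it with $\lambda'$ and compute modulo $\rr^{j+1}$, using Lemma~\ref{lem:shape}(2). The contribution of $A_1$ vanishes because $\alpha\lambda'=0$. The contribution of $c_0\rho$ has the form $c_0(\rho\gamma\lambda')$, and it vanishes by Lemma~\ref{lem:maps}(3). Since $e_1\kappa_2\lambda'=i_j$, what remains is
\[
\gamma_{B_0B_0}\circ i_j\equiv i_j\circ\tau^{2m}\gamma_{\sfb\sfa}\pmod{\rr^{j+1}}.
\]
A map $\psi$ with $\psi i_j\in\rr^{j+1}=\rr\, i_j$ lies in $\rr+\TT q_j=\rr$. Hence $\bar\gamma_{B_0B_0}$ is the map induced by $\gamma_{\sfb\sfa}$. Dually, Lemma~\ref{lem:shape}(3) shows that $\bar\gamma_{B_1B_1}$ is the map induced by $\tau^{-\ell}\gamma_{\sfb^+\sfa^+}$.

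If $I_\sfa\not\cong I_\sfb$, both maps vanish. Otherwise $g=g_\sfb^{-1}g_\sfa$ lies in $\GG_I$. Write $\gamma_{\sfb\sfa}$ and $\tau^{-\ell}\gamma_{\sfb^+\sfa^+}$ as $t_0$ and $t_1$ times a fixed isomorphism. Commutation with the differential of $\mathsf B$ reads
\[
t_1\,\kappa_j(g\beta)^{-1}q_j=t_0\,\kappa_j\beta^{-1}q_j\quad\text{in }\gr_2 .
\]
Cancelling $\kappa_j$ and $q_j$ gives $t_0\,g\beta=t_1\beta$. By Lemma~\ref{lem:data}(1), either $t_0=t_1=0$, or $g\beta=\beta$ and $t_0=t_1$.
\end{proof}

\begin{proposition}\label{prop:X}
There is a decomposition $M=X\oplus M'$, with $X$ indecomposable, such that the following hold.
\begin{enumerate}[\rm(1)]
\item No summand of $M'$ lies in the orbit $\GG X$.
\item The component $\phi_X\colon X\to\Phi X$ of $\phi$ is invertible.
\item For each $g\in\GG$ and each isomorphism $\gamma\colon gX\to X$, the map $\phi_X\gamma-\Phi(\gamma)\,g(\phi_X)$ is not invertible.
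\end{enumerate}
\end{proposition}

\begin{proof}
The isomorphism $\vartheta^2\colon\Sigma^2M[-6]\to M$ is compatible, through $z$, with the identity of the triangle $\mathbf Q$. By Lemma~\ref{lem:shape}(4), it induces the tautological isomorphism $\Sigma^2H_{d-6}\cong H_d$. This isomorphism is therefore natural for morphisms $gM\to M$.

In the same way, \eqref{eq:phi} shows that $H_d(\phi)\colon H_d(M)\to\tau H_{d+2}(M)$ is the tautological isomorphism given by $\phi_{\mathbf Q}$. We claim that it is natural as well, that is,
\begin{equation}\label{eq:nat}
H_d(\phi\gamma)=H_d\bigl(\Phi(\gamma)\,g(\phi)\bigr)\qquad\text{for all }\gamma\colon gM\to M .
\end{equation}
For $h\geq8$ this is Lemma~\ref{lem:key}. For $h=7$, by construction, its inverse is the composite
\[
\tau H_{d+2}\xrightarrow{\ \zeta^{-1}\ }\Sigma^2\tau^8H_{d+2}\longrightarrow\Sigma^2H_{d-6}\longrightarrow H_d .
\]
The three maps are natural by Lemma~\ref{lem:data}(3), Lemma~\ref{lem:key} and the preceding paragraph.

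We have $H_0(M)=\bigoplus_{t=0}^{N-1}\Psi^tI$. The two natural isomorphisms combine to one, $\Psi H_0\cong H_0$, which permutes these summands cyclically. Let $\gamma\in\End(M)$. By Lemma~\ref{lem:key}, $H_0(\gamma)$ only has entries between indices congruent modulo $n_0$. By naturality it is determined by its restriction to the indices divisible by $n_0$. This restriction is a scalar matrix of size $N/n_0$ which commutes with a weighted cyclic permutation. The centralizer of the latter is $k[x]/(x^{N/n_0}-\mu)$ for some $\mu\in k^\times$, and this ring is local by the choice of $N$.

Hence $H_0$ sends every idempotent of $\End(M)$ to $0$ or $1$. So $M=X\oplus M'$, with $X$ indecomposable and $H_0(M')=0$. By \eqref{eq:nat}, all $H_d$ vanish on $M'$, and none vanishes on $X$. As $H_d(gX)=gH_d(X)$, this proves (1). Similarly, $\Phi X$ is the only summand of $\Phi M\cong M$ not killed by $H_0$. So $\Phi X\cong X$, and $\phi_X$ is invertible because $H_0(\phi_X)$ is. Finally, \eqref{eq:nat} shows that $H_0$ kills the map in (3).
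\end{proof}

\section{The main results}\label{sec:main}

In this section, we prove the theorems of the Introduction. The optimality in Theorem~\ref{thm:A} is shown in Proposition~\ref{prop:nak}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The functor $\Psi$ permutes the indecomposable summands of $A$, so they are $\Psi$-periodic. By Lemma~\ref{lem:layers}, one of them lies in a component with $h\geq7$. Thus Sections~\ref{sec:zigzag} and~\ref{sec:rigid} apply.

Put $\eta_X=\phi_X^{-1}\omega_X$. This endomorphism annihilates the radical of $\KK$ on both sides. For an isomorphism $\gamma\colon gX\to X$, we have $g(\omega_X)=\omega_{gX}$, and so Proposition~\ref{prop:X}(3) gives $\gamma\,g(\eta_X)\gamma^{-1}=\eta_X$. Therefore there is a natural endomorphism $\eta$ of $\Id_\KK$ which equals $g(\eta_X)$ on $gX$ and vanishes on all other indecomposables. It commutes with $\GG$, and in particular with $S$. Every natural endomorphism of the identity commutes with the Serre functor $S[-1]$. Hence $\eta$ is central.

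The minimal complexes of the objects $gX$ have differential in $\rr^2$, whereas those of $\sU_i$ and $\sV_i$ do not. So $\eta_{\mathbf P}=0=\eta_{\mathbf Q}$. Suppose that $\eta$ respects cones. Then $\eta_M=z\varphi w$ is a lightning flash, and \eqref{eq:phi} gives
\[
\tr(\phi\eta_M)=\tr(\Phi(z)\phi_{\mathbf Q}\varphi w)=\tr(\phi_{\mathbf Q}\varphi wz)=0 .
\]
But $\tr(\phi\eta_M)=\tr(\omega_X)=1$ by Proposition~\ref{prop:X}(1). So $\eta$ does not respect cones.

For all $t\in k^\times$ with at most one exception, $1+t\eta$ is a central unit. The structures $\Delta_{1+t\eta}$ are pairwise distinct, and they fail (TR4) by Proposition~\ref{prop:crit}.
\end{proof}

The proof of the converse adapts the usual argument that traces vanish on nilpotent maps.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Every $\psi\colon Z\to\Phi Z$ in $\KK$ is nilpotent. Indeed, its third iterate is a map $Z\to\Psi Z$, and by hypothesis some iterate of that map vanishes in degree $0$.

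Let $u$ be central, and let $P\to Q\xrightarrow{z}Z\xrightarrow{w}P[1]$ be a standard triangle. Choose a cone map $v$ over $(u_P,u_Q)$ and put $D=u_Z-v$. Then $Dz=0=wD$, so $D$ factors through $z$. By Proposition~\ref{prop:crit}, it suffices to show that $D$ is a lightning flash. By Serre duality, this means that $\tr(\psi D)=0$ for each $\psi\colon Z\to\Phi Z$ with $\Phi(w)\psi z=0$. For such $\psi$, write $\psi z=\Phi(z)\psi_Q$.

Complete $z'=\psi z$ to a triangle $P'\to Q\xrightarrow{z'}\Phi Z\xrightarrow{w'}P'[1]$. Identify it with a standard one, and define $v'$ and $D'$ as above. There is a morphism of triangles $(x,1,\psi)$. Write $\psi=\psi_1+\psi_0$, with $\psi_1$ a cone map over $(x,1)$. Then $\psi_0z=0=w'\psi_0$, whence $\psi_0D=0=D'\psi_0$. It follows that
\[
\psi D-D'\psi=v'\psi_1-\psi_1v .
\]
This is a difference of cone maps over the same pair, so it equals $z'\varphi w$ for some $\varphi$. Its trace is $\tr(\psi_Q\varphi wz)=0$. Hence
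\[
\tr(\psi D)=\tr(D'\psi)=\tr(\Phi(\psi)D').
\]
Since $\Phi(\psi)z'=\Phi(z')\psi_Q$, we may repeat the argument with $(z',\Phi\psi)$ in place of $(z,\psi)$. By nilpotence, after finitely many steps the map $z$ is zero. Then $D=0$, and so the original trace vanishes.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iff}]
Suppose that a component $\mathcal C$ has $h<\infty$. By Lemma~\ref{lem:layers}, there are no nonzero morphisms between $\mathcal C$ and other components. In particular $\mathcal C$ is stable under $S$ and $\Sigma$, so $\TT=\operatorname{add}\mathcal C$. As $\TT$ is not small, every component has $h\geq7$. Theorem~\ref{thm:A} now gives one implication.

If no $A\neq0$ satisfies $S^3A\cong\Sigma A$, then no indecomposable is $\Psi$-periodic. A long iterate of a map $A\to\Psi A$ is a sum of composites, each of which factors through a map $E\to\Psi^nE$, up to translation, with $E$ an indecomposable summand of $A$ and $n$ large. So it vanishes, and Theorem~\ref{thm:B} applies.
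\end{proof}

\begin{remark}\label{rem:gem}
A gemstone $X$ has an almost-vanishing endomorphism and is $2$-periodic. Thus $\Phi X\cong X\cong X[2]$, and so $\Psi X\cong X\cong\Sigma^2X$. Each term $A$ of its minimal complex is nonzero and satisfies $S^3A\cong\Sigma A$ and $\Sigma^2A\cong A$.
\end{remark}

\section{Examples}\label{sec:ex}

In this section, we show that Theorem~\ref{thm:A} is sharp and prove Corollary~\ref{cor:ex}.

Let $\TT_{h,e}=D^b(kA_{h-1})/\tau^e$. It is the stable category of the self-injective Nakayama algebra with $e$ simple modules and Loewy length $h$. Its Coxeter number is $h$, and the sum $A$ of its indecomposables satisfies $S^3A\cong\Sigma A$.

\begin{proposition}\label{prop:nak}
If $h\leq5$, or if $h=6$ and $e\geq2$, then all pretriangulated structures on $\TT_{h,e}$ satisfy {\rm (TR4)}. In particular, Theorem~\ref{thm:A} fails with $\rr^4$ in place of $\rr^5$.
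\end{proposition}

\begin{proof}
For $h=2$ we have $\KK=0$. For $h=3,4,5,6$, the mesh category of $\mathbb ZA_{h-1}$ is a locally support-finite repetitive category, whose stable module category is $D^b(\mathcal H)$. Here $\mathcal H$ is the category of representations of a quiver of type $A_1$, $A_3$, $D_6$, or of coherent sheaves on the weighted projective line of type $(2,3,6)$, respectively; see \cite{GLS05,Hap88}. The push-down functor is dense \cite{DS87}, so $\KK$ is the orbit category $D^b(\mathcal H)/\tau^e$. Comparing Serre functors gives $\tau\cong\tau_{\mathcal H}[-1]$.

Let $Z\in\mathcal H$ be indecomposable. The space $\Hom(Z,\tau_{\mathcal H}^iZ[-i])$ vanishes for $i\neq0$ in the Dynkin cases, by directedness and Serre duality. In the last case it vanishes for $i\neq0,-1$, as $\mathcal H$ is hereditary. Under our assumptions, it follows that $\End_\KK(Z)=\End_{\mathcal H}(Z)$. So a central element of $\KK$ is determined by a natural endomorphism of $\Id_{\mathcal H}$. This is a scalar, because $\mathcal H$ is generated by a connected family of bricks, namely the indecomposable projectives or the line bundles. Scalars respect cones. Finally, $\rr^4\neq0$ in $\TT_{6,2}$.
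\end{proof}

\begin{example}[Blocks]
Let $B$ be a block with defect group $D\neq1$. Its stable category has $S\cong\Sigma^{-1}$, so $\Psi\cong\Sigma^{-4}$. If $D$ is cyclic, this category is $\TT_{|D|,e}$ for some $e$ \cite{Ric89}. Since $|D|\neq6$, either Theorem~\ref{thm:A} or Proposition~\ref{prop:nak} applies.

If $D$ is not cyclic, then $B$ has infinite representation type, so it has no finite Auslander--Reiten component \cite[Theorem~VI.1.4]{ARS95}. Taking cones of cohomology classes, we can cut the support variety of a non-projective $B$-module down to a line. This gives a periodic non-projective $B$-module \cite[Sections~5.9--5.10]{Ben91}. Its indecomposable summands are $\tau$-periodic and lie in infinite components, so $h=\infty$. Theorem~\ref{thm:A} applies to the sum over a $\Psi$-orbit. The case $D=1$ is trivial. This proves Corollary~\ref{cor:ex}(1).
\end{example}

\begin{example}[Hypersurfaces]
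The singularity category of a complete isolated hypersurface singularity is Hom-finite and $2$-periodic, and its Serre functor is a power of $\Sigma$. In infinite Cohen--Macaulay type it has no finite component; see \cite{Yos90}. As above, $h=\infty$, and Corollary~\ref{cor:ex}(2) follows.
\end{example}

\begin{example}[Derived categories]
Let $\Gamma$ be the Auslander algebra of $k[x]/(x^2)$, and $E$ its indecomposable projective-injective module. Then $SE\cong E$ and $\End(E)\cong k[x]/(x^2)$. The algebra $\Lambda=\Gamma\otimes kA_2$ has finite global dimension. For an indecomposable $Z\in D^b(kA_2)$ we have $S^3Z\cong\Sigma Z$. So $A=E\otimes Z$ satisfies $S^3A\cong\Sigma A$.

The map $x\otimes\omega_Z$ is a nonzero element of $\rr^2(A,SA)$, so $h>3$. If $h$ were finite, then $\tau^h\Sigma^2A\cong A$ by \eqref{eq:K0}. Together with $\tau^3\Sigma^2A\cong A$, this would make $A$ periodic under $\Sigma$, which is impossible in a bounded derived category. So $h=\infty$, and Corollary~\ref{cor:ex}(3) follows.

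Finally, let $V$ be a smooth projective variety, which we may assume connected of dimension $d$. Then $\Psi=(-\otimes\omega_V^3)[3d-1]$. The degrees in which $\operatorname{Ext}^*(A,A\otimes\omega_V^{3n})$ is nonzero are bounded independently of $n$. As $3d-1\neq0$, we get $\Hom(A,\Psi^nA)=0$ for $n\gg0$. Theorem~\ref{thm:B} gives Corollary~\ref{cor:ex}(4).
\end{example}

\end{document}
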